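# Multi-Timescale Non-Convex Constrained Stochastic Optimization: An Optimal Online Algorithm and the Price of Each Stage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constrained stochastic successive convex approximation (CSSCA) optimizes a single decision under non-convex expectation constraints. The systems that motivate it take decisions on several timescales, each adapted to the random states seen so far. This paper determines the complexity of the problem with $T$ such stages. We give an online algorithm that finds an $\varepsilon$-KKT policy with $O(\varepsilon^{-3T})$ first-order evaluations, independently of the dimensions, although every stage and every constraint may be non-convex. We prove that no randomized online algorithm does better. We then consider algorithms with unlimited computation and full access to their samples. For convex Lipschitz problems, the dimension-free sample complexity is $\Theta(\varepsilon^{-2T})$. Thus the exponential growth in the number of stages, which Shapiro and Nemirovski inferred from sample average approximation (SAA), holds for every sampling method. For non-convex problems in a given dimension $n$, the sample complexity of global optimization is $n^T\varepsilon^{-2}$ up to logarithmic factors, whereas the standard SAA bound is $(n\varepsilon^{-2})^T$.

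## I. Introduction

### A. Background

Liu, Lau and Kananian [1] introduced CSSCA for problems whose objective and constraints are expectations of non-convex functions. Their case for it is that an online method, which uses each sample once, should be cheaper than SAA, which stores the samples.

Their applications are parts of a larger problem. A base station sets its RF precoder from channel statistics and its baseband precoder from each channel estimate. The rate then depends on an error that it does not see. In [1], one example optimizes the fast decision for a fixed estimate, and another optimizes the slow decision for a prescribed fast rule. The designer would like to optimize all timescales together under long-term constraints.

This raises three questions. Can it be done with a finite-time guarantee when all stages are non-convex? What does each extra stage cost? Can storing samples, or any other device, remove that cost?

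### B. Related works

**Single-timescale methods:** Later work on non-convex constraints includes [2]–[5]; see [5] for a recent account of the rates. These methods have one decision stage. Our subject is $T\ge2$.

**Two-timescale successive convex approximation:** The methods of [6], [7] run an inner solver for each observed state. Their guarantees are asymptotic and rest on regularity assumptions about the output of that solver.

**Convex multistage programs:** Shapiro and Nemirovski [8], [9] obtained SAA bounds with a factor $\varepsilon^{-2}$ per random state, and argued from them that multistage programs are intractable in general. Reaiche [10] proved a lower bound for SAA itself. Lan and Zhou [11] reached the order $\varepsilon^{-2T}$ by stochastic approximation. Zhang and Jaillet [12] run mirror descent on policies and compute the iterates only at the histories where they are needed. We use this idea as well. We know of no earlier lower bound of order $\varepsilon^{-2T}$ that applies to all algorithms. The exponential bound of [13] concerns general Markov decision processes, in which actions steer the state. Here the states are exogenous.

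**Multilevel Monte Carlo:** Multilevel estimators [14] avoid nested sampling costs for nested expectations [15] and for Bellman equations with finitely many actions [16]. Our upper bound in a given dimension adapts this technique.

### C. Contributions

- **An online algorithm for any number of timescales:** It finds an $\varepsilon$-KKT policy with $O(\varepsilon^{-3T})$ evaluations (Theorem 1). It needs no feasible initial point, no global solution of an inner problem, and no continuity of inner solutions.
- **A matching lower bound:** Every online algorithm needs $\Omega(\varepsilon^{-3T})$ evaluations, even to find the first decision (Theorem 2).
- **The sample complexity of convex multistage programs:** It lies between $(c/(T^2\varepsilon^2))^T$ and $(CT/\varepsilon^2)^T$ (Theorem 3). The lower bound is information-theoretic. It embeds iterated secret sharing in a convex program.
- **The sample complexity in a given dimension:** For global optimization of non-convex problems it is $n^T\varepsilon^{-2}$ up to logarithms (Theorem 4).

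Section II states the problem. Sections III and IV present the algorithm and its convergence. Section V gives the optimality results, and Section VI concludes. All proofs are in the Appendix.

## II. Problem Formulations

Let $\xi=(\xi_1,\dots,\xi_T)$ be random states in standard Borel spaces, with an arbitrary joint law. Write $\xi_{[t]}=(\xi_1,\dots,\xi_t)$. Decision $x_t$ lies in a compact convex set $\mathcal X_t$ of a Euclidean space. It is taken after $\xi_{[t-1]}$ and before $\xi_t$. Put $\mathcal X=\prod_t\mathcal X_t$.

Decisions may use independent random seeds $\omega_2,\dots,\omega_T$, which are independent of $\xi$. Let $\mathcal F_t=\sigma(\xi_{[t-1]},\omega_2,\dots,\omega_t)$. A *policy* is an $\mathcal X$-valued random vector $x$ such that each $x_t$ is $\mathcal F_t$-measurable. In particular, $x_1$ is constant. The problem is

$$
\min_{\text{policies }x}\ f_0(x)\triangleq\mathbb E[g_0(x,\xi)]\quad\text{s.t.}\quad f_i(x)\triangleq\mathbb E[g_i(x,\xi)]\le0,\quad i=1,\dots,m. \tag{1}
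$$

For $T=1$ this is the problem of [1]. In the counting of [8]–[11], it has $T+1$ stages.

**Assumption 1 (Smoothness).** The $g_i$ are measurable. For all $i$ and $\xi$, on $\mathcal X$ we have $|g_i|\le M$ and $|\nabla g_i|\le M$, and $\nabla g_i$ is $M$-Lipschitz.

**Example 1 (Hybrid beamforming with imperfect channel knowledge).** Let $x_1$ be the RF phases, $\xi_1$ the channel estimate, $x_2$ the baseband precoder and $\xi_2$ the estimation error. Let $g_0$ be the transmit power, and let $g_i$ be the target rate of user $i$ minus its achieved rate. This joins Examples 1 and 3 of [1] into one problem with $T=2$. Assumption 1 holds for bounded channels and positive noise power.

We write $|\cdot|$ for the Euclidean norm, $\langle u,v\rangle=\mathbb E[u\cdot v]$ and $\|u\|^2=\langle u,u\rangle$. The gradient with respect to a policy is

$$\nabla f_i(x)=\big(\mathbb E[\nabla_tg_i(x,\xi)\mid\mathcal F_t]\big)_{t=1}^T,$$

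where $\nabla_t$ differentiates in $x_t$. For $\lambda\ge0$, put $f_\lambda=f_0+\sum_i\lambda_if_i$ and

$$r(x,\lambda)=\|x-\Pi_{\mathcal X}(x-\nabla f_\lambda(x))\|,$$

where $\Pi_{\mathcal X}$ is the projection. A policy is *$\varepsilon$-KKT* if some $\lambda\ge0$ gives $r(x,\lambda)\le\varepsilon$, $f_i(x)\le\varepsilon$ and $|\lambda_if_i(x)|\le\varepsilon$ for $i=1,\dots,m$.

Feasibility requires a constraint qualification. We use a uniform, linearized form of the Slater condition in [1].

**Assumption 2 (Slater condition).** There are $\kappa,D>0$ with the following property. For every policy $x$, some policy $x'$ satisfies $\|x'-x\|\le D$ and $f_i(x)+\langle\nabla f_i(x),x'-x\rangle\le-\kappa$ for $i=1,\dots,m$.

The law of $\xi$ is unknown. An algorithm can extend a history $\xi_{[t-1]}$ by drawing $\xi_t$ from its conditional law. A complete history is a *scenario*. We consider two classes of randomized algorithms.

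- An **online** algorithm holds one history at a time. It may cut this history back to any prefix and extend it by new draws, but discarded states are lost. It learns only through *evaluations*. An evaluation returns the values and gradients of all $g_i(\cdot,\xi)$ at one point of $\mathcal X$, for the scenario held. Memory for past answers and computation are unlimited.
- An **unrestricted** algorithm knows the functions $g_i$, sees the states, and may extend any history that it has ever drawn. Only the scenarios drawn are counted. This class contains SAA followed by any solver.

## III. Successive Convex Approximation with Replay

### A. Challenges of Solving Problem (1)

A natural approach is to draw a state, solve the later stages locally, and use the result to update $x_1$. When the later stages are non-convex, the local solution can jump as $x_1$ moves. The updates then need not decrease any objective. A warm start is not available either, because the state has never been seen before.

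> **Challenge 1.** Supply each new state with later-stage decisions that are consistent with all past updates, and enforce constraints whose values are known only through samples.

### B. Summary of Algorithm

A new state *replays* the updates that it would have made had it been present from the first iteration. Each stage keeps recursive estimates $V_{t,i}$ of its conditional gradients. The first stage also keeps estimates $c_i$ of the constraint values, and these set the multipliers.

---

**Algorithm 1: Successive convex approximation with replay**

**Input:** any point $x^0\in\mathcal X$; parameters $\delta,\gamma,\beta\in(0,1]$, $\rho\ge2$ and $K\in\mathbb N$.

**Procedure** RUN$(t,k)$ is called at a history $\xi_{[t-1]}$. It reads the multipliers and the iterates of earlier stages on this history, and returns $x_t^0,\dots,x_t^k$. For $l=0,\dots,k-1$ it performs the following steps.

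**Step 1.** If $l=0$, draw $K$ independent completions of the history. Let $V_{t,i}^0$ be the average of $\nabla_tg_i(x^0,\xi)$, for $i=0,\dots,m$. If $t=1$, let $c_i^0$ be the average of $g_i(x^0,\xi)$, for $i\ge1$.

If $l\ge1$, then for $s=t,\dots,T-1$ draw $\xi_s$ and call RUN$(s+1,l)$. Then draw $\xi_T$. This gives complete vectors $x^l,x^{l-1}$ on a new scenario $\xi$. Set

$$V_{t,i}^l=\nabla_tg_i(x^l,\xi)+(1-\beta)\big(V_{t,i}^{l-1}-\nabla_tg_i(x^{l-1},\xi)\big),\tag{2}$$

and, if $t=1$,

$$c_i^l=g_i(x^l,\xi)+(1-\beta)\big(c_i^{l-1}-g_i(x^{l-1},\xi)\big).\tag{3}$$

**Step 2.** If $t=1$, set $\lambda_i^l=\min\{\rho,(c_i^l)_+/\delta\}$.

**Step 3.** Minimize the convex surrogate and move toward its minimizer:

$$\bar x_t^l=\arg\min_{y\in\mathcal X_t}\Big(V_{t,0}^l+\sum_i\lambda_i^lV_{t,i}^l\Big)\cdot y+\tfrac12|y-x_t^l|^2,\qquad x_t^{l+1}=(1-\gamma)x_t^l+\gamma\bar x_t^l .$$

**Main program.** Call RUN$(1,K)$ and choose $k$ uniformly from $\{0,\dots,K-1\}$. Output $\lambda^k$ and the policy $x^k$. This policy takes the decision $x_1^k$ first. At each later stage $t$, it calls RUN$(t,k)$ at the realized history and takes the last iterate.

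---

### C. Key Differences from CSSCA

The iterates are policies, and the list $(x_1^l,\lambda^l)_{l\le k}$ describes the output completely. Executing it requires conditional draws at the later stages, and these supply the seeds $\omega_t$. The recursions (2) and (3) evaluate each sample at two consecutive iterates, as in [17]. The constraints enter through multipliers, so the subproblem is always feasible and no separate feasibility update is needed.

## IV. Convergence Analysis

The first step is to show that the surrogates track the problem in policy space. Put

$$e_i^k=(V_{t,i}^k)_t-\nabla f_i(x^k),\qquad u_i^k=c_i^k-f_i(x^k),\qquad \Delta^k=\bar x^k-x^k,\qquad S=\sum_{k<K}\mathbb E\|\Delta^k\|^2 .$$

Here $f_i$ and $\|\cdot\|$ are computed with the draws of the main program fixed, and the outer expectation averages over those draws.

**Lemma 1 (Accuracy of the surrogates).** *Under Assumption 1, each of $\sum_{k<K}\mathbb E\|e_i^k\|^2$ and $\sum_{k<K}\mathbb E(u_i^k)^2$ is at most*

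$$M^2\Big(\frac1{\beta K}+\frac{2\gamma^2S}{\beta}+2\beta K\Big).$$

See Appendix A for the proof. For $\lambda\in[0,\rho]^m$ define

$$h(x,\lambda)=\sum_{i=1}^m\big(\rho f_i(x)_+-\lambda_if_i(x)\big).$$

Each summand is nonnegative. The equations $r=h=0$ are the stationarity conditions of the penalty function $f_0+\rho\sum_i(f_i)_+$.

**Theorem 1 (Convergence of Algorithm 1).** *Let Assumption 1 hold. There are $a_0,a_1\in(0,1]$, depending only on $M,m,\rho$, with the following property. For $\varepsilon\in(0,1]$ choose*

$$\delta=a_1\varepsilon,\qquad\gamma=a_0\delta,\qquad\beta=\delta^2,\qquad K=\lceil\delta^{-3}\rceil .$$

*Then Algorithm 1 is online and makes at most $3(K+1)^T$ evaluations. With probability at least $2/3$, its output satisfies $r\le\varepsilon$ and $h\le\varepsilon$.*

*If Assumption 2 also holds, $\rho\ge4(M+1)(D+1)/\kappa$ and $\varepsilon\le\kappa/(2M)$, then such an output is $\varepsilon$-KKT.*

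See Appendix B for the proof. The slowest state $\xi_1$ is drawn only $O(\varepsilon^{-3})$ times, whatever $T$ is. Computing decision $t$ of the output policy takes at most $3(K+1)^{T-t+1}$ evaluations.

## V. Lower Bounds and Optimal Sample Complexity

In this section $m=0$ and $g=g_0$. The lower bounds extend to every $m$ by adding inactive constraints. They hold even if only the first decision is requested.

### A. Online Algorithms

**Theorem 2 (Optimality of Algorithm 1).** *For each $T$ there is $c_T>0$ such that the following holds for $\varepsilon\le c_T$. Consider any online algorithm that makes at most $c_T\varepsilon^{-3T}$ evaluations. There is an instance satisfying Assumption 1 with $M=1$ on which, with probability at least $2/3$, its output is not the first decision of any $\varepsilon$-KKT policy. The dimension is polynomial in $1/\varepsilon$.*

*If the algorithm may also return to stored histories, the same holds with $c_T\varepsilon^{-2T-1}$ evaluations.*

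See Appendix C for the proof. Each stage contains a chain of hidden coordinates, in the spirit of [18], [19]. A sample says nothing about this chain until the chain of the next stage has been completed, so the costs multiply.

### B. Convex Problems

Call $x_1$ *$\varepsilon$-optimal* if the best policy that starts with $x_1$ has cost within $\varepsilon$ of the optimum. The *sample complexity* of a class is the least number of scenarios with which an unrestricted algorithm finds such an $x_1$, with probability at least $2/3$, on every instance.

**Theorem 3 (Convex multistage programs).** *Consider problems of arbitrary dimension in which each $\mathcal X_t$ lies in the unit ball and $g(\cdot,\xi)$ is convex and $1$-Lipschitz. For all $T\ge1$ and $\varepsilon\le1/(25T)$, their sample complexity $N$ satisfies*

$$\Big(\frac1{600\,T^2\varepsilon^2}\Big)^T\le N\le\Big(\Big\lceil\frac{36T}{\varepsilon^2}\Big\rceil+1\Big)^T .$$

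*The lower bound holds for polytopes of dimension $O(T^{-2}\varepsilon^{-4})$, finitely many scenarios, and a sum of convex piecewise linear costs that couple only consecutive stages.*

See Appendix D for the proof. The exponent in the upper bound is that of [11]; the lower bound is the new part. With $\varepsilon=1/(50T)$, it requires more than $4^T$ scenarios in dimension $O(T^2)$. It also excludes every bound of the form $F(T)\,\mathrm{poly}(n,1/\varepsilon)$, where $n$ is the dimension.

### C. Problems of a Given Dimension

The dimension in Theorem 3 grows with $1/\varepsilon$. The next result shows that it must.

**Theorem 4 (Global optimization in dimension $n$).** *Fix $T\ge2$. Consider problems in which each $\mathcal X_t$ lies in the unit ball of $\mathbb R^n$, $|g|\le1$, and $g(\cdot,\xi)$ is $1$-Lipschitz. There are $c_T,C_T>0$ such that, for $n\ge C_T$ and $\varepsilon\le c_T$, their sample complexity $N$ satisfies*

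$$\frac{c_T\,n^T}{\varepsilon^2\log^{T-1}n}\le N\le\frac{C_T\,n^T}{\varepsilon^2}\log^{3T}\frac n\varepsilon .$$

*The lower bound holds for instances that satisfy Assumption 1 with $M=1$.*

See Appendix E for the proof. The upper bound counts samples only; its computation is exponential in $n$.

## VI. Conclusions

Successive convex approximation extends to any fixed number of timescales with non-convex expectation constraints. Each timescale multiplies the work by order $\varepsilon^{-3}$, and no online method avoids this. With unlimited computation and storage, each stage still multiplies the number of samples. The factor is of order $\varepsilon^{-2}$ for convex problems of large dimension, and about $n$ for global optimization in dimension $n$.

Two questions remain open. For first-order methods that store histories, Theorems 1 and 2 leave a gap between $\varepsilon^{-2T-1}$ and $\varepsilon^{-3T}$. Also, the costs in Theorem 3 have exponentially many linear pieces, and we have not proved that bound for linear programs of polynomial size.

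## Appendix

We use two facts about projections. Let $x,x'$ lie in a closed convex subset of a Hilbert space, and let $\bar x$ be the projection of $x-G$ onto it. The optimality condition is $\langle G,\bar x-x'\rangle\le\langle x-\bar x,\bar x-x'\rangle$. It gives

$$\langle G,\bar x-x\rangle\le-\|\bar x-x\|^2,\qquad\langle G,x-x'\rangle\le\|x-\bar x\|\,\big(\|x-x'\|+\|G\|\big).\tag{4}$$

### A. Proof of Lemma 1

Represent each conditional draw as a function of the history and an independent uniform variable. Let $\omega_1$ be the seed of the call RUN$(1,K)$. Take an independent *test scenario* $\xi$, with seeds $\omega_2,\dots,\omega_T$ for the calls along it. This defines all $x^k$ and $V^k$ on one probability space.

Split $\omega_t$ into independent pieces $\omega_t^0,\omega_t^1,\dots$. Piece $l$ drives iteration $l$, including all its recursive calls. Put

$$\mathcal G_t^k=\sigma\big(\xi_{[t-1]},\ \omega_s^l:\ s\le t,\ l\le k\big).$$

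By induction on $k$, the variables $\lambda^k$, $V_{t,i}^k$ and $x_t^{k+1}$ are $\mathcal G_t^k$-measurable. Later pieces do not affect $x^k$ or $x^{k+1}$. Hence block $t$ of $\nabla f_i(x^k)$ and of $\nabla f_i(x^{k+1})$ can be computed by conditioning on $\mathcal G_t^k$.

In iteration $k+1$, stage $t$ draws a new continuation and runs the later stages on it with new seeds. These runs read the same multipliers, and the same iterates of stages $1,\dots,t$, as the runs on the test scenario. We therefore have the following property.

**(R)** *Given $\mathcal G_t^k$, the triple $(x^{k+1},x^k,\xi)$ sampled by stage $t$ in iteration $k+1$ has the same law as this triple on the test scenario.*

By (2) and (R), $e_{t,i}^{k+1}=(1-\beta)e_{t,i}^k+\zeta_t$. Here $\zeta_t$ is a conditionally centered copy of

$$(1-\beta)\big(\nabla_tg_i(x^{k+1},\xi)-\nabla_tg_i(x^k,\xi)\big)+\beta\nabla_tg_i(x^{k+1},\xi).$$

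The cross term has mean zero. Summing second moments over $t$ and using Assumption 1 gives

$$\mathbb E\|e_i^{k+1}\|^2\le(1-\beta)\mathbb E\|e_i^k\|^2+2M^2\gamma^2\mathbb E\|\Delta^k\|^2+2M^2\beta^2 .$$

Also $\mathbb E\|e_i^0\|^2\le M^2/K$. Summing over $k$ proves the first bound. The same argument applies to (3), since $g_i$ is bounded by $M$ and is $M$-Lipschitz. ∎

### B. Proof of Theorem 1

*1. Cost.* The recursion is depth-first, so the algorithm is online. Let $N_t$ be the largest number of evaluations made by RUN$(t,k)$ for $k\le K$. Then $N_t\le K(3+\sum_{s>t}N_s)$. By backward induction, $3+\sum_{s\ge t}N_s\le3(K+1)^{T-t+1}$.

*2. Descent.* Below, $C$ denotes constants depending only on $M,m,\rho$, and not on $a_0,a_1$. Define

$$\psi(c)=\int_0^c\min\{\rho,v_+/\delta\}\,dv,\qquad\Phi^k=f_0(x^k)+\sum_i\psi(c_i^k),$$

running one extra iteration to define $c^K$. Then $\psi\ge0$, $\psi'$ is $1/\delta$-Lipschitz, and $\lambda_i^k=\psi'(c_i^k)$. Moreover, $\Phi^0\le C$ and $\Phi^K\ge-M$.

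By (3),

$$c_i^{k+1}-c_i^k=g_i(x^{k+1},\xi)-g_i(x^k,\xi)+\beta\big(g_i(x^k,\xi)-c_i^k\big).$$

By (R), its mean given $\mathcal G_1^k$ is $f_i(x^{k+1})-f_i(x^k)-\beta u_i^k$. Its second moment is at most

$$2M^2\gamma^2\mathbb E\|\Delta^k\|^2+2\beta^2\big(M^2+\mathbb E(u_i^k)^2\big).$$

Smoothness, the first inequality in (4) and Young's inequality give

$$f_{\lambda^k}(x^{k+1})-f_{\lambda^k}(x^k)\le-\frac\gamma2\|\Delta^k\|^2+C\gamma\sum_{i=0}^m\|e_i^k\|^2+C\gamma^2\|\Delta^k\|^2 .$$

Let $E$ be the total of the $2m+1$ sums bounded in Lemma 1. Apply the quadratic upper bound for $\psi$, use the estimates above, and sum over $k<K$. With the Cauchy–Schwarz inequality for the terms $\beta\lambda_i^ku_i^k$, we obtain

$$\frac\gamma2S\le C\Big(1+\gamma E+\beta\sqrt{KE}+\frac{\gamma^2}\delta S+\frac{\beta^2}\delta(K+E)\Big).$$

Since $\delta^{-3}\le K\le2\delta^{-3}$, Lemma 1 gives $E\le C(\delta^{-1}+a_0^2S)$. Thus $Y=\delta S$ satisfies

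$$a_0Y/2\le C\big(1+a_0\sqrt Y+a_0^2Y\big).$$

Take $a_0=\min\{1,1/(4C)\}$. Then $Y$ is bounded by a constant, so $S/K=O(\delta^2)$ and $E/K=O(\delta^2)$.

*3. Residuals.* Projection is nonexpansive, so

$$r(x^k,\lambda^k)\le\|\Delta^k\|+\rho\sum_{i=0}^m\|e_i^k\|.$$

The function $c\mapsto\rho c_+-\lambda_i^kc$ is $\rho$-Lipschitz, and its value at $c_i^k$ is at most $\rho^2\delta$. Hence

$$h(x^k,\lambda^k)\le m\rho^2\delta+\rho\sum_i|u_i^k|.$$

For uniform $k$ we get $\mathbb E(r+h)=O(\delta)$. Markov's inequality proves the first claim when $a_1$ is small.

*4. Feasibility.* Suppose $r,h\le\varepsilon$, and take $x'$ from Assumption 2. Since $\sum_i\lambda_if_i(x)\ge-h$, the second inequality in (4) gives

$$-MD+\kappa|\lambda|_1-h\le\langle\nabla f_\lambda(x),x-x'\rangle\le r\big(D+M+M|\lambda|_1\big).$$

Therefore $|\lambda|_1\le2(M+1)(D+1)/\kappa\le\rho/2$. The $i$-th summand of $h$ is then at least $|\lambda_if_i(x)|$. It is also at least $(\rho/2)f_i(x)_+\ge f_i(x)_+$. So $x$ is $\varepsilon$-KKT. ∎

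### C. Proof of Theorem 2

*1. The instance.* Let $J\ge4$ be even, $B=J^2$ and $\eta=1/J$. Let $q$ be a large integer. At each stage a decision has the form $\eta z$, where $z=(z_{l,j})_{l\le J,\,j\le B}$ and each $z_{l,j}$ is a probability vector on $\{1,\dots,q\}$.

A history $\xi_{[t-1]}$ is called a *node* of stage $t$. Each node has independent uniform *keys* $a_{l,j}\in\{1,\dots,q\}$. Those with the same $l$ form block $l$. The keys of the root specify the instance. The state $\xi_t$ consists of a uniform *type* $j_t\le B$ and, if $t<T$, new keys for the next node.

Given a decision and the keys of its node, put

$$y_{l,j}=z_{l,j}(a_{l,j}),\qquad s_l=\frac1B\sum_jy_{l,j}.$$

The $s_l$ are linear in the decision $\eta z$, with orthonormal gradients.

Fix a smooth nonincreasing $\Gamma:[0,\infty)\to[0,1]$ with $\Gamma(0)=1$ and $\Gamma=0$ on $[1/16,\infty)$. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[5/8,\infty)$. Define

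$$\Gamma_l=\Gamma\Big(\sum_{l'<l}(3/4-s_{l'})_+^2\Big),\qquad R_j=\eta\sum_{l=1}^J\Gamma_l\Big[(1-\chi(s_l))\,y_{l,j}+\chi(s_l)(1+s_l)\Big],$$

$$g(x,\xi)=-\frac cT\sum_{t=1}^T\Gamma_{J+1}(x_{t+1})\,R_{j_t}(x_t).$$

For $t=T$, the factor $\Gamma_{J+1}(x_{t+1})$ is read as $1$.

Each $\Gamma_l$ has a bounded and Lipschitz gradient, with absolute constants, because it vanishes unless its argument is below $1/16$. When $R_j$ is differentiated once or twice (almost everywhere), each of its $J$ summands contributes $O(\eta)$, except for terms in which a derivative falls on the coordinate $\eta y_{l,j}$.

Those terms are $O(1)$, and they vanish unless $\Gamma_l>0$ and $s_l<5/8$. At most four indices $l$ qualify, since each adds more than $1/64$ to the argument of all later $\Gamma_{l'}$. Also $0\le R_j\le2$. Hence Assumption 1 holds with $M=1$ for a small absolute $c>0$.

*2. Approximate KKT policies.* Call a decision *open* if all its $s_l$ are at least $3/4$, and *closed* otherwise. An open decision has $\Gamma_{J+1}=1$.

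The bracket in $R_j$ is nonnegative. Its partial derivative in $y_{l,j}$ is $1-\chi$, and its partial derivative in $s_l$ is at least $\chi$. So $g$ is nonincreasing in every $y_{l,j}$ of every stage.

Fix a policy with $r\le\varepsilon$ and condition on $\mathcal F_t$. Suppose $x_t$ is closed, and let $l$ be the first block with $s_l<3/4$. Then $\Gamma_l=1$. Obtain $x_t'$ by moving every $z_{l,j}$ of this block to the vertex $a_{l,j}$. We have $|x_t'-x_t|\le\sqrt2$. The derivative of $R_j$ in this direction is at least $\eta w_j$, where

$$w_j=(1-\chi(s_l))(1-y_{l,j})+\chi(s_l)(1-s_l)\in[0,1].$$

The average of the $w_j$ is $1-s_l>1/4$.

Suppose also that $t=T$, or that $x_{t+1}$ is closed with conditional probability at most $1/8$. Then $G=\mathbb E[\nabla_tg\mid\mathcal F_t]$ satisfies $G\cdot(x_t-x_t')\ge c\eta/(8T)$. By (4) and $|G|\le1$,

$$|x_t-\Pi_{\mathcal X_t}(x_t-G)|\ge c\eta/(20T).$$

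Let $p_t$ be the probability that $x_t$ is closed, and put $p_{T+1}=0$. Markov's inequality gives

$$p_t\le\big(20T\varepsilon/(c\eta)\big)^2+8p_{t+1}.$$

Choose $J$ as the largest even integer with $8^T(20T\varepsilon J/c)^2<1$. Then $J$ is of order $1/\varepsilon$ and $p_1<1$. Since $x_1$ is constant, the first decision of every $\varepsilon$-KKT policy is open.

*3. What an evaluation reveals.* We describe a simulated oracle. It discloses all types, and it discloses keys by the following rule.

The *current block* of a node is its first block that is not fully disclosed. The node is *finished* if it has no such block. At an evaluation, consider each unfinished node on the scenario, say at stage $t$ with current block $l$. If $t=T$, or if its child on the scenario was already finished, disclose $a_{l,j_t}$. When $B/4$ keys of a block have been disclosed, disclose the rest of that block.

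Call a query or the final output *lucky* if $y_{l,j}>1/4$ for some key not disclosed before it. At a query that is not lucky, the current block $l$ of each unfinished node has $s_l<1/2$. Near this query, $\chi(s_l)$ and all $\Gamma_{l'}$ with $l'>l$ vanish. The true value and gradient are therefore determined by the keys that the rule discloses.

Let the simulated oracle always answer by this formula. The real and simulated runs agree until the first lucky query.

In the simulated run, undisclosed keys remain uniform given the transcript. A probability vector has at most three entries above $1/4$. With at most $Q$ evaluations, the probability of any luck is thus at most $3(Q+1)TJB/q$. Choose $q$ so that this is at most $1/3$. Without luck, the output is closed unless the root is finished.

*4. Counting.* Finishing a node takes $JB/4$ single-key disclosures. At stage $T$, each takes an evaluation.

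At an earlier stage, each takes a finished child. While one child is held, its type is fixed. It can complete the current block and disclose one key of the next, but no more. An online algorithm never returns to that child. So a finished node has at least $JB/8$ finished children, and a finished root requires

$$Q\ge(JB/8)^T=(J^3/8)^T .$$

If histories can be revisited, a finished node of stage $t<T$ still needs finished children of $B/4$ distinct types. This gives $Q\ge J(B/4)^T$.

Averaging over the keys of the root yields a fixed hard instance in each case. ∎

### D. Proof of Theorem 3

We use Shamir's secret sharing [20], composed along a tree as in [21]. Fix integers $0\le d<B$ and a prime $q>B$. Let $\mathcal P$ be the set of polynomials over $\mathbb F_q$ of degree at most $d$. Two distinct members agree on at most a fraction $\theta=d/B$ of $\{1,\dots,B\}$.

A *sharing tree* of depth $H$ with secret $b$ is a $B$-ary tree whose root has value $b$. Each non-leaf node $v$, with value $b_v$, independently picks a uniform $P_v\in\mathcal P$ with $P_v(0)=b_v$. Its $j$-th child $vj$ receives the value $P_v(j)$.

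**Lemma 2.** *For any set of fewer than $(d+1)^H$ leaves, the joint law of their values does not depend on the secret. The same holds for the transcript of any adaptive procedure that reads fewer than $(d+1)^H$ leaves.*

*Proof.* For $H=0$ the set is empty. For $H\ge1$, at most $d$ subtrees of the root contain $(d+1)^{H-1}$ or more of the chosen leaves. By interpolation, the values at the roots of these subtrees are independent and uniform, whatever the secret is.

Given the root polynomial, the subtrees are independent. By induction, the chosen leaves in each remaining subtree have a fixed law. This proves the first claim.

For the second, fix the coins of the procedure. The probability of a transcript is then the probability that the leaves listed in it have the listed values. ∎

*1. The instance.* Put

$$B=\lfloor1/(300T\varepsilon^2)\rfloor\ge2,\qquad d=\lfloor B/(2T)\rfloor,\qquad\eta=B^{-1/2},\qquad\alpha=1/(1-\theta),$$

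and take a prime $q\in(B,2B]$. Since $\theta\le1/(2T)$, we have $\alpha^{T-1}\le2$.

An instance is one realization of a sharing tree of depth $T$ with a uniform secret. A scenario follows a uniform path $(j_1,\dots,j_T)$ in this tree. We set $\xi_t=j_t$ for $t<T$, and $\xi_T=(j_T,b)$, where $b$ is the value of the leaf reached.

A decision is $x_t=\eta(z_{t,j})_{j\le B}$, where each $z_{t,j}$ is a probability vector on $\mathbb F_q$. Thus $|x_t|\le1$. Its agreement with $P\in\mathcal P$ is

$$s(x_t,P)=\frac1B\sum_jz_{t,j}(P(j)).$$

This is a linear function of $x_t$ with a gradient of norm one. Define $g=\frac\eta{4\sqrt T}\sum_{t=1}^T\ell_t$, where

$$\ell_t=\alpha^{t-1}\max_{P\in\mathcal P}\Big\{\alpha\big(s(x_{t+1},P)-\theta\big)-z_{t,j_t}(P(0))\Big\}\quad(t<T),\qquad\ell_T=-\alpha^{T-1}z_{T,j_T}(b).$$

The function $g$ is convex and is the same for all instances. In each affine piece of $\eta\sum_t\ell_t$, the gradient in $x_t$ has norm at most $\alpha^{t-1}(1+\eta)\le4$. So $g$ is $1$-Lipschitz.

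*2. The value function.* Fix a node $v$ of depth $t-1$ and a decision $x_t$. We claim that the least expected value of $\ell_t+\dots+\ell_T$ is

$$C_t-\alpha^{t-1}s(x_t,P_v),\tag{5}$$

where $C_t$ does not depend on $v$ or $x_t$. For $t=T$ this is immediate.

Assume (5) for $t+1$. At the child $vj$, the next decision minimizes $\ell_t+C_{t+1}-\alpha^ts(x_{t+1},P_{vj})$. Take $P=P_{vj}$ in the maximum and use $P_{vj}(0)=P_v(j)$. This bounds the expression below by

$$C_{t+1}-\alpha^t\theta-\alpha^{t-1}z_{t,j}(P_v(j)).$$

Equality holds at the vertex with $s(x_{t+1},P_{vj})=1$. Indeed, there the term of $P_{vj}$ in the maximum is $1-z_{t,j}(P_v(j))\ge0$. Every other polynomial has agreement at most $\theta$, so its term is nonpositive. Averaging over $j$ proves (5).

*3. The lower bound.* Let $P_*$ be the root polynomial. By (5), the suboptimality of $x_1$ is

$$\frac{1-s(x_1,P_*)}{4\sqrt{TB}} .$$

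An $\varepsilon$-optimal decision therefore has $s(x_1,P_*)\ge1-4/\sqrt{300}>3/4$.

Distinct $P,P'$ satisfy $s(x_1,P)+s(x_1,P')\le1+\theta\le3/2$. Hence such a decision determines $P_*$, and with it the secret $P_*(0)$.

Each scenario reveals one leaf value, and nothing else about the instance. By Lemma 2, an algorithm with fewer than $(d+1)^T$ scenarios succeeds with probability at most $1/q\le1/3$, on average over instances. Finally,

$$d+1\ge\frac{B+1}{2T}>\frac1{600T^2\varepsilon^2}.$$

*4. The upper bound.* Use the recursion of Algorithm 1 with one scenario in every iteration, including the first. Let $V_t^k$ be block $t$ of a fixed measurable subgradient selection of norm at most one, evaluated at the sampled $(x^k,\xi)$. Update by $x_t^{k+1}=\Pi_{\mathcal X_t}(x_t^k-\gamma V_t^k)$. The count in Appendix B now gives at most $(K+1)^T$ scenarios.

By (R) and convexity, every fixed policy $x^*$ satisfies

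$$\mathbb E\|x^{k+1}-x^*\|^2\le\mathbb E\|x^k-x^*\|^2-2\gamma\,\mathbb E[f_0(x^k)-f_0(x^*)]+\gamma^2 .$$

We have $\|x^0-x^*\|^2\le4T$. With $\gamma=2\sqrt{T/K}$, the average of $x^0,\dots,x^{K-1}$ has expected suboptimality at most $2\sqrt{T/K}$. Take $K=\lceil36T/\varepsilon^2\rceil$ and apply Markov's inequality. ∎

### E. Proof of Theorem 4

*1. The upper bound.* Replace each $\mathcal X_t$ by an $\varepsilon/(2\sqrt T)$-net. This raises the optimal cost by at most $\varepsilon/2$. The product of the nets has at most $W$ points, where $W\ge3$ and $\log W=O(nT\log(T/\varepsilon))$.

On these nets, define the dynamic programming tables

$$U_T=g,\qquad Q_t=\mathbb E[U_t\mid\xi_{[t-1]}],\qquad U_{t-1}=\min_{x_t}Q_t .$$

The tables $U_t$ and $Q_t$ are indexed by $(x_1,\dots,x_t)$.

For levels $0\le k\le L$, define estimators recursively. Put $\hat U_T^k=g$, $\hat U_t^{-1}=0$, and

$$\hat Q_t^k=\sum_{l=0}^k4^{l-k}\sum_{j=1}^{4^{k-l}}\big(\hat U_t^l-\hat U_t^{l-1}\big)(\xi_{[t-1]},\xi_t^{l,j}),\qquad\hat U_{t-1}^k=\min_{x_t}\hat Q_t^k .$$

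The $\xi_t^{l,j}$ are independent conditional draws, and all recursive calls use new randomness. By induction, $\hat Q_1^L$ uses at most $(2(L+1))^T4^L$ scenarios.

Nemirovski's inequality [22] states that independent centered random vectors $Y_j$ in $\mathbb R^W$, $W\ge3$, satisfy

$$\mathbb E\Big|\sum_jY_j\Big|_\infty^2\le2e\log W\sum_j\mathbb E|Y_j|_\infty^2 .$$

Suppose that, at every history and for $-1\le l\le L$, the root mean square of $|\hat U_t^l-U_t|_\infty$ is at most $A_t2^{-l}$. This holds with $A_T=1$.

The means in $\hat Q_t^k$ telescope, so its bias is at most $A_t2^{-k}$. Each centered difference at level $l$ has root mean square at most $6A_t2^{-l}$. The random part of $\hat Q_t^k$ therefore has mean square at most $72e(L+1)(\log W)A_t^24^{-k}$.

Minimization is nonexpansive in the maximum norm. So we may take $A_{t-1}=16\sqrt{(L+1)\log W}\,A_t$. The case $l=-1$ holds because $|U_{t-1}|\le1$.

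Choose the least $L$ with $A_02^{-L}\le\varepsilon/12$. For fixed $T$, $L=O(\log(n/\varepsilon))$. With probability at least $8/9$, we have $|\hat Q_1^L-Q_1|_\infty\le\varepsilon/4$, and then a minimizer of $\hat Q_1^L$ is $\varepsilon$-optimal. The number of scenarios is $O(\varepsilon^{-2}(L+1)^{2T}\log^TW)$, as claimed.

*2. The hard instance.* Put $d=\lfloor n/(2\log_2(4Tn))\rfloor$ and $B=2Td$, and take a prime $q\in(B,2B]$. Then $\theta=1/(2T)$ and $|\mathcal P|=q^{d+1}\le2^n$.

Each $\mathcal X_t$ is the unit ball. By a volume argument, it contains $2^n$ points at mutual distance at least $1/2$. Around each point place a smooth radial bump with values in $[0,1]$, value $1$ at the center, and support radius $1/5$. At stage one, label the bumps $\varphi_\sigma$ by $\sigma\in\{\pm1\}^n$. At later stages, use bumps $\varphi_P$ labeled by $P\in\mathcal P$.

Draw $\sigma^*$ uniformly from $\{\pm1\}^n$. For $i\le n$ and $a\le Z$, draw independent signs $b_{i,a}$ with mean $\mu\sigma_i^*$. Here $Z$ is large and $\mu\le1$ is chosen below. Under each pair $(i,a)$ place an independent sharing tree of depth $T-1$ with secret $b_{i,a}\in\mathbb F_q$. These choices fix the instance.

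The state $\xi_1$ is a uniform pair $(i,a)$. The later states follow a uniform path $j_2,\dots,j_T$ in its tree, and $\xi_T$ also contains the leaf value $b$. Define the reward

$$
\begin{aligned}
R={}&\tfrac12\sum_{\sigma,P}\varphi_\sigma(x_1)\varphi_P(x_2)\mathbf 1\{P(0)=\sigma_i\}
+\sum_{t=2}^{T-1}\sum_{P,P'}\varphi_P(x_t)\varphi_{P'}(x_{t+1})\mathbf 1\{P(j_t)=P'(0)\}\\
&+\sum_P\varphi_P(x_T)\mathbf 1\{P(j_T)=b\}.
\end{aligned}
$$

The bumps have disjoint supports. Hence $g=-cR/T$ satisfies Assumption 1 with $M=1$ for an absolute $c>0$. Set $\mu=16T\varepsilon/c$.

*3. Its optimal decisions.* Suppose every node $v$ from stage two onward chooses the center of $\varphi_{P_v}$. Then each reward term of stages $2,\dots,T$ takes its maximal value $1$.

If a node of stage $t\ge2$ chooses a point where $\varphi_{P_v}=0$, the terms of stages $t,\dots,T$ lose at least $(1-\theta)^{T-t+1}$ in expectation. For $t=T$, this is the bound on the agreement of distinct polynomials. For $t<T$, at least a fraction $1-\theta$ of the children must either lose the whole term of stage $t$ or leave their own true bump. Backward induction proves the claim.

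At stage two this loss is at least $1/2$, which the first term cannot outweigh. So the true centers are optimal for every $x_1$, and the optimal reward from $x_1$ is

$$T-1+\frac14\sum_\sigma\varphi_\sigma(x_1)\Big(1+\frac1n\sum_i\sigma_i\bar b_i\Big),\qquad\bar b_i=\frac1Z\sum_ab_{i,a}.$$

For large $Z$, with probability at least $0.99$, we have $\sigma_i^*\bar b_i\ge\mu/2$ for all $i$. On this event, a point in the bump of $\sigma$ loses reward at least $\mu\,\mathrm{dist}(\sigma,\sigma^*)/(4n)$, where $\mathrm{dist}$ is the Hamming distance. A point outside all bumps loses at least $1/4$. So an $\varepsilon$-optimal decision yields a $\sigma$ with $\mathrm{dist}(\sigma,\sigma^*)\le n/4$.

*4. The information bound.* An algorithm with $N$ scenarios can be simulated by reading at most $N/(d+1)^{T-1}$ of the signs $b_{i,a}$. To do so, generate each new leaf value from its conditional law given the earlier values in the same tree. By Lemma 2, this law does not involve the secret until the $(d+1)^{T-1}$-th distinct leaf of that tree is requested. Read the secret only then.

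Each sign read adds at most $\mu^2$ to the mutual information with $\sigma^*$, because its relative entropy from a fair sign is at most $\mu^2$.

By Hoeffding's inequality, a guess independent of $\sigma^*$ is within distance $n/4$ of it with probability at most $e^{-n/8}$. A correct algorithm produces such a guess with probability at least $0.65$. Fano's inequality therefore gives

$$\frac{N\mu^2}{(d+1)^{T-1}}\ge\frac{0.65\,n}8-\log2 .$$

Substituting $d$ and $\mu$ completes the proof. ∎

## References

[1] A. Liu, V. Lau, and B. Kananian, "Stochastic successive convex approximation for non-convex constrained stochastic optimization," *IEEE Trans. Signal Process.*, 2019; arXiv:1801.08266.

[2] D. Boob, Q. Deng, and G. Lan, "Stochastic first-order methods for convex and nonconvex functional constrained optimization," *Math. Program.*, 2023.

[3] H. Choudhary, F. Facchinei, V. Kungurtsev, L. Lampariello, and G. Scutari, "Stochastic approximation for expectation objective and expectation inequality-constrained nonconvex optimization," arXiv:2307.02943.

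[4] B. M. Idrees, L. Arora, and K. Rajawat, "Constrained stochastic recursive momentum successive convex approximation," arXiv:2404.11790.

[5] Y. Cui, Q. Shi, X. Wang, and X. Xiao, "A Fletcher's augmented Lagrangian-based stochastic first-order method for nonconvex equality-constrained optimization," arXiv:2606.28230.

[6] A. Liu, V. K. N. Lau, and M.-J. Zhao, "Online successive convex approximation for two-stage stochastic nonconvex optimization," *IEEE Trans. Signal Process.*, 2018.

[7] A. Liu, R. Yang, T. Q. S. Quek, and M.-J. Zhao, "Two-stage stochastic optimization via primal-dual decomposition and deep unrolling," *IEEE Trans. Signal Process.*, 2021.

[8] A. Shapiro and A. Nemirovski, "On complexity of stochastic programming problems," in *Continuous Optimization*, Springer, 2005.

[9] A. Shapiro, "On complexity of multistage stochastic programs," *Oper. Res. Lett.*, 2006.

[10] M. M. C. R. Reaiche, "A note on sample complexity of multistage stochastic programs," *Oper. Res. Lett.*, 2016.

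[11] G. Lan and Z. Zhou, "Dynamic stochastic approximation for multi-stage stochastic optimization," *Math. Program.*, 2021.

[12] J. Zhang and P. Jaillet, "Efficient online mirror descent stochastic approximation for multi-stage stochastic programming," preprint, 2025.

[13] M. Kearns, Y. Mansour, and A. Y. Ng, "A sparse sampling algorithm for near-optimal planning in large Markov decision processes," *Mach. Learn.*, 2002.

[14] M. B. Giles, "Multilevel Monte Carlo path simulation," *Oper. Res.*, 2008.

[15] Y. Syed and G. Wang, "Optimal randomized multilevel Monte Carlo for repeatedly nested expectations," in *Proc. ICML*, 2023.

[16] C. Beck, A. Jentzen, K. Kleinberg, and T. Kruse, "Nonlinear Monte Carlo methods with polynomial runtime for Bellman equations of discrete time high-dimensional stochastic optimal control problems," preprint, 2023.

[17] A. Cutkosky and F. Orabona, "Momentum-based variance reduction in non-convex SGD," in *Proc. NeurIPS*, 2019.

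[18] Y. Carmon, J. C. Duchi, O. Hinder, and A. Sidford, "Lower bounds for finding stationary points I," *Math. Program.*, 2020.

[19] Y. Arjevani, Y. Carmon, J. C. Duchi, D. J. Foster, N. Srebro, and B. Woodworth, "Lower bounds for non-convex stochastic optimization," *Math. Program.*, 2023.

[20] A. Shamir, "How to share a secret," *Commun. ACM*, 1979.

[21] J. Benaloh and J. Leichter, "Generalized secret sharing and monotone functions," in *Proc. CRYPTO*, 1988.

[22] L. Dümbgen, S. A. van de Geer, M. C. Veraar, and J. A. Wellner, "Nemirovski's inequalities revisited," *Amer. Math. Monthly*, 2010.
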